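\documentclass[a4paper]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\H{\mathcal H}
\def\G{\mathcal G}
\def\D{\mathcal D}
\def\I{\mathcal I}
\def\J{\mathcal J}
\def\A{\mathcal A}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\EE{\mathbb E}
\def\PP{\mathbb P}
\def\Var{\mathbb{V}\mathrm{ar}}
\def\Cov{\mathbb{C}\mathrm{ov}}
\def\T{\mathsf T}
\def\dd{\mathrm d}
\def\bl{\mathbf l}
\def\bj{\mathbf j}
\def\Wo{W_{\mathrm{old}}}
\def\Wf{W_{\mathrm{far}}}
\def\Wn{W_{\mathrm{near}}}

\title{A short proof of the central limit theorem for a sequence of conditionally centered random fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
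\maketitle

\begin{abstract}
A short proof is given of the central limit theorem of Jalilian, Poinas, Xu and Waagepetersen for random fields that are centered and $\alpha$-mixing conditionally on their past. The variables are added one at a time in chronological order, and the effect of each on the characteristic function is computed up to a uniformly small error. One argument covers growth in space, in time, or in both. The only result on mixing variables that it uses is Davydov's covariance inequality. The proof needs fewer moments than the original one and puts no restriction on the growth of the time horizon relative to the spatial domain.

\textbf{MSC2020 subject classifications:} 60F05; 60G60; 62M30
\end{abstract}

\section{Introduction}

Central limit theorems for spatial processes are commonly derived from mixing conditions \citep{bolthausen,guyon,biscio} or from a conditional centering property \citep{jensen,comets}. \cite{jpxw} combine the two in order to treat the score functions of space-time statistics. They consider $K$ successive random fields on a finite lattice $\D_n$, each centered given its past. Under conditional mixing assumptions, the total sum is asymptotically normal when the lattice grows, when $K$ grows, or when both grow and $K$ stays below a small power of $|\D_n|$. Our aim is to give a short proof of this theorem.

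The original proof uses Stein's method in the form of \cite{bolthausen}. It truncates the variance, tunes a spatial and a temporal cut-off to the sample size, and estimates three remainders in each of the three regimes. The first remainder leads to a sum of up to $K^4|\D_n|^4$ covariances, which are sorted into four patterns of time indices. As the authors observe, a martingale central limit theorem \citep{brown} is an alternative when the lattice is fixed, but its conditional variance condition leads back to such sums.

We use Lindeberg's method instead. Following \cite{rio}, we let the increments of the variance of the partial sums play the role of the individual variances; see also \cite{neupap} and \cite{neumann}. From the work of \cite{dedecker} on stationary random fields we take the device of removing variables in order of their distance from a site; see also \cite{elmachkouri}. The expansion of a covariance into martingale increments over time is already used by \citet[Section~5.2.1]{jpxw}. No result from these papers is assumed.

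Our contribution is the observation that, in chronological order, the problem reduces to one estimate for which no rate is needed (Lemma~\ref{lem:decouple}). A variable is then never compared with its future, and spatial dependence has to be followed through only a bounded number of time steps. This removes the fourfold covariance sums, the truncated variance and the tuning of cut-offs. It also removes the restriction on $K$.

\section{Example of application}\label{sec:example}

A simple variant of the vector autoregression in \cite{jpxw} will serve to illustrate the conditions; that paper has more substantial applications. Let $\nu_1,\nu_2,\ldots$ be independent copies of a centered stationary Gaussian process on $\Z$. Suppose that its covariance function $\gamma$ is non-negative, has bounded support and satisfies $\gamma(0)>0$. Put $Z_0=\nu_0=0$ and $Z_k(\bl)=\beta\bar Z_{k-1}(\bl)+\nu_k(\bl)$, where a bar denotes the average over $\bl-1,\bl,\bl+1$. The least squares score for testing $\beta=0$ is, under that hypothesis,
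\[
T_{K,n}=\sum_{k=1}^K\sum_{\bl=1}^n\bar\nu_{k-1}(\bl)\,\nu_k(\bl).
\]
Its summands are dependent in space and in time, but each is centered given the past. One wants a normal approximation whatever the relative sizes of $K$ and $n$.

\section{The space-time central limit theorem}

Let $\D_n\subset\Z^d$, $n\in\N$, be finite and non-empty. For random vectors $E_{k,n}(\bl)$ in $\R^q$, indexed by times $k\in\N$ and sites $\bl\in\D_n$, we study
\begin{equation}\label{eq:T}
T_{K,n}=\sum_{k=1}^K\sum_{\bl\in\D_n}E_{k,n}(\bl).
\end{equation}
The framework is that of \cite{jpxw}. Remarks~\ref{rem:compare} and \ref{rem:zero} compare our conditions with theirs.

\subsection{Notation, space-time filtration and $\alpha$-mixing}

We write $\dd$ for the maximum-norm distance between points or subsets of $\R^d$, and $\|\cdot\|$ for the Euclidean norm. The symbol $|\cdot|$ means cardinality for sets of sites and Lebesgue measure for regions of $\R^d$. Given $R>0$, let $C(\bl)$ be the cube of side $R$ centered at $\bl$, and let $C(\I)=\bigcup_{\bl\in\I}C(\bl)$.

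A space-time filtration is a family of $\sigma$-algebras $\H_{l,k,A}$, for integers $0\le l\le k$ and $A\subseteq\R^d$, that increases with the interval $[l,k]$ and with $A$. Put $\H_k=\H_{0,k,\R^d}$. A $\sigma$-algebra in a subscript indicates conditioning, and $\Sigma_{K,n}=\Var_{\H_0}[T_{K,n}]$.

The conditional mixing coefficient \citep{rao} is
\[
\alpha_{\G_0}(\G_1,\G_2)=\sup_{F_1\in\G_1,\,F_2\in\G_2}\big|\PP_{\G_0}(F_1\cap F_2)-\PP_{\G_0}(F_1)\PP_{\G_0}(F_2)\big|,
\]
where suprema of random variables are essential suprema. The spatial, temporal and space-time coefficients are
\begin{align}
\alpha_{K,c_1,c_2}(m')&=\sup_{1\le k\le K}\ \sup_{A,B}\ \alpha_{\H_{k-1}}(\H_{0,k,A},\H_{0,k,B}),\label{eq:aspace}\\
\alpha_r(m)&=\sup_{k\ge1,\ l\ge k+m}\alpha_{\H_{k-1}}(\H_k,\H_{(l-r+1)^+,l,\R^d}),\label{eq:atime}\\
\alpha_{r;K,c_1,c_2}(m;m')&=\sup_{k\ge1,\ k+m\le l\le K}\ \sup_{A,B}\ \alpha_{\H_{k-1}}(\H_{0,k,A},\H_{(l-r+1)^+,l,B}).\label{eq:aboth}
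\end{align}
Here $A$ and $B$ range over regions with $|A|\le c_1$, $|B|\le c_2$ and $\dd(A,B)\ge m'$.

\subsection{Conditions}

Each condition is to hold almost surely, with the same constants for all pairs $(K,n)$ of the regime considered, all $k\le K$, $\bl\in\D_n$ and $m\ge0$.

\begin{enumerate}[label=($\A$\arabic*)]
\item \emph{Conditional centering.} $\EE_{\H_{k-1}}[E_{k,n}(\bl)]=0$.

\item \emph{Localization.} There are $R>0$ and $r\in\N$ for which one of the following holds. Here $\I\subseteq\D_n$ is arbitrary, and $Y$ is any integrable function of the $E_{k',n}(\bj)$ with $k\le k'\le K$ and $\bj\in\I$.
\begin{enumerate}[label=($\A$2-\arabic*),leftmargin=*]
\item $E_{k,n}(\bl)$ is $\H_{0,k,C(\bl)}$ measurable, and $\EE_{\H_{k-1}}[Y]$ is $\H_{0,k-1,C(\I)}$ measurable.
\item $E_{k,n}(\bl)$ is $\H_k$ measurable, and $\EE_{\H_{k-1}}[Y]$ is $\H_{(k-r)^+,k-1,\R^d}$ measurable.
\item $E_{k,n}(\bl)$ is $\H_{0,k,C(\bl)}$ measurable, and $\EE_{\H_{k-1}}[Y]$ is $\H_{(k-r)^+,k-1,C(\I)}$ measurable.
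\end{enumerate}

\item \emph{Conditional mixing.} There are $p>2$, $\eta<-d$, $\psi<-1$ and $c<\infty$ for which one of the following holds.
\begin{enumerate}[label=($\A$3-\arabic*),leftmargin=*]
\item $\big(\EE_{\H_0}[\alpha_{K,2R^d,\infty}(m)]\big)^{1-2/p}\le c(1+m)^\eta$.
\item $\big(\EE_{\H_0}[\alpha_r(m)]\big)^{1-2/p}\le c(1+m)^\psi$.
\item The bound in ($\A$3-1) holds, and $\big(\EE_{\H_0}[\alpha_{r;K,2R^d,\infty}(m;0)]\big)^{1-2/p}\le c(1+m)^\psi$.
\end{enumerate}

\item \emph{Moments.} $\EE_{\H_0}[\|E_{k,n}(\bl)\|^{2p}]\le M^{2p}$ for some $0<M<\infty$.

\item \emph{Variance.} $\liminf\lambda_{\min}(\Sigma_{K,n})/(K|\D_n|)>0$, where $\lambda_{\min}$ denotes the smallest eigenvalue.
\end{enumerate}
Note that ($\A$2-3) implies both ($\A$2-1) and ($\A$2-2).

\subsection{Statement of theorem}

\begin{theorem}\label{thm:clt}
Assume \textup{($\A$1)}, \textup{($\A$4)} and \textup{($\A$5)} in one of the following regimes:
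\begin{enumerate}[label=\textup{(\roman*)}]
\item $K$ is fixed, $n\to\infty$, $|\D_n|\to\infty$, and \textup{($\A$2-1)}, \textup{($\A$3-1)} hold;
\item $n$ is fixed, $K\to\infty$, and \textup{($\A$2-2)}, \textup{($\A$3-2)} hold;
\item $K,n\to\infty$, and \textup{($\A$2-3)}, \textup{($\A$3-3)} hold.
\end{enumerate}
Then, almost surely, for every $t\in\R^q$,
\[
\EE_{\H_0}\big[\exp(it^\T\Sigma_{K,n}^{-1/2}T_{K,n})\big]\to\exp(-\|t\|^2/2).
\]
\end{theorem}

The proof is in Section~\ref{sec:proof}. We first explain why this statement contains Theorem~1 of \cite{jpxw}.

\begin{remark}\label{rem:compare}
The original theorem assumes moments of order $6+\epsilon\ge3p$ where we assume order $2p$. In case (iii) it also assumes $|\D_n|\to\infty$ and $K=O(|\D_n|^C)$ for a suitable $C<1/(4d)$. Its condition ($\A$2-3) localizes $\EE_{\H_{l-1}}[Y]$ for every $l\le k$, and we keep only the instance $l=k$. We have corrected two misprints: the sign of the limiting exponent, and the volume of two cubes, which is printed there as $2R^2$ in every dimension.
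\end{remark}

\begin{remark}\label{rem:zero}
The original ($\A$3-3) is a joint bound $\tilde\alpha(m;m')=O(m^\psi m'^\eta)$ for \eqref{eq:aboth}. It is applied there also when a lag is zero, and $\tilde\alpha(0;m')$ is taken to control \eqref{eq:aspace}; see the estimate of $A_1$ in that paper and Section~3 of its supplement. Our ($\A$3-3) retains only these two zero-lag cases.

The passage from \eqref{eq:aboth} to \eqref{eq:aspace} is automatic if $\H_{0,k,B}\subseteq\H_{k-1}\vee\H_{k,k,B}$, because $\alpha_{\G_0}(\G_1,\G_0\vee\G_2)=\alpha_{\G_0}(\G_1,\G_2)$. This covers filtrations generated by a process. For an abstract filtration it must be read as part of the hypothesis, since the original statement would otherwise be false. To see this, let $E_{k,n}(\bl)=\xi_{k,n}$, where the $\xi_{k,n}$ are independent, equal $\pm1$ with probability $1/(2|\D_n|)$ each, and vanish otherwise. Let $\H_{0,k,A}=\sigma(\xi_{k',n}:k'\le k,\ n\in\N)$, and let $\H_{l,k,A}$ be trivial for $l\ge1$. With $r=1$, localization holds, \eqref{eq:aboth} vanishes and $\Sigma_{K,n}=K|\D_n|$. Yet $\PP(T_{K,n}\ne0)\le K/|\D_n|\to0$ under the original growth restriction.
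\end{remark}

\begin{remark}
The constants $c$ and $M$ may be finite $\H_0$ measurable random variables. It suffices to apply the theorem conditionally on each event $\{c+M\le j\}$, $j\in\N$, of positive probability.
\end{remark}

\section{Verification of conditions for the example}

In Section~\ref{sec:example}, let $\H_{l,k,A}$ be generated by the $\nu_{k'}(\bj)$ with $l\le k'\le k$ and $\bj\in A\cap\Z$, and take $R=3$, $r=1$. Conditions ($\A$1) and ($\A$4) are clear. Integrating $\nu_k,\nu_{k+1},\ldots$ out of $Y$ leaves a function of $\nu_{k-1}$ restricted to $C(\I)$, which gives ($\A$2-3). The coefficient \eqref{eq:aspace} vanishes beyond the range of $\gamma$, and \eqref{eq:aboth} vanishes for $m>0$, which gives ($\A$3-3). Finally, $\Sigma_{K,n}\ge(K-1)n\gamma(0)^2/3$. Thus case (iii) applies however $K$ and $n$ tend to infinity.

\section{Proof of the central limit theorem}\label{sec:proof}

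Write $\EE_k$ and $\Cov_k$ for conditioning on $\H_k$. \emph{The index $0$ is dropped}, so that $\EE$, $\Cov$ and $\|U\|_p=(\EE|U|^p)^{1/p}$ are all conditional on $\H_0$. Covariances of complex variables are bilinear. In case (ii) we replace each field by its sum over the fixed lattice. This preserves the conditions, with a larger $M$, so in that case we may assume that there is a single site.

For a non-random $u\in\R^q$ with $\delta=M\|u\|\le1$, put $X_k(\bl)=u^\T E_{k,n}(\bl)$. We call these $N=K|\D_n|$ real variables \emph{terms}. By ($\A$4),
\[
\|X_k(\bl)\|_{2p}\le\delta .
\]
The symbols $O$ and $o$ refer to $\delta\to0$. They stand for almost sure bounds by non-random functions of $\delta$, uniform over the pairs $(K,n)$ of the regime and over all choices of terms.

\subsection{Mixing covariance inequalities}

For real $U$ and $V$ with finite $p$th moments, the inequality of \cite{davydov}, in its conditional form \citep[Theorem~3.4]{yuan}, states that
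\[
|\Cov_\G[U,V]|\le8\,(\EE_\G|U|^p)^{1/p}(\EE_\G|V|^p)^{1/p}\,\alpha_\G(\sigma(U),\sigma(V))^{1-2/p}.
\]
By H\"older's inequality it follows that, for real $U$ and complex $V$,
\begin{equation}\label{eq:dav}
\EE|\Cov_{k-1}[U,V]|\le16\,\|U\|_p\|V\|_p\,\big(\EE\,\alpha_{\H_{k-1}}(\sigma(U),\sigma(V))\big)^{1-2/p}.
\end{equation}
The mixing conditions enter the proof only through two consequences of \eqref{eq:dav}.

\emph{Space.} In cases (i) and (iii), let $\I,\J\subseteq\D_n$ satisfy $|\I|\le2$ and $\dd(\I,\J)\ge m$. If $U$ is $\H_{0,k,C(\I)}$ measurable and $V$ is $\H_{0,k,C(\J)}$ measurable, then
\begin{equation}\label{eq:space}
\EE|\Cov_{k-1}[U,V]|\le a(m)\|U\|_p\|V\|_p,\qquad a(m)=16c\,(1+(m-R)^+)^\eta .
\end{equation}
Since $\eta<-d$, the series $\sum_{\bj\in\Z^d}a(\dd(0,\bj))$ converges.

\emph{Time.} In all three cases there are numbers $b(s)\to0$, $s\in\N$, such that every product $Y=X_k(\bl)X_k(\bj)$ satisfies
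\begin{equation}\label{eq:time}
\|\EE_hY-\EE Y\|_2\le b(s)\,\delta^2,\qquad h=(k-s)^+ .
\end{equation}
In case (i), take $b(s)=1$ for $s<K$ and $b(s)=0$ for $s\ge K$. In cases (ii) and (iii), $\EE_{k-1}Y$ is $\H_{(k-r)^+,k-1,\R^d}$ measurable. In case (iii), moreover, $\EE_lY$ is $\H_{0,l,C(\{\bl,\bj\})}$ measurable for $l<k$. Orthogonality of martingale increments, \eqref{eq:dav} and ($\A$3) at lag $k-1-l$ therefore give
\[
\|\EE_hY-\EE Y\|_2^2=\sum_{l=1}^h\EE\,\Cov_{l-1}[\EE_lY,\EE_{k-1}Y]\le16c\,\delta^4\sum_{l=1}^h(k-l)^\psi\le16c\,\delta^4\sum_{j\ge s}j^\psi .
\]
As $\psi<-1$, this proves \eqref{eq:time}.

\subsection{Bounds on covariances}

In both lemmas, $W$ is any sum of distinct terms whose times are at most $k$.

\begin{lemma}\label{lem:decouple}
If $Y=X_k(\bl)X_k(\bj)$, where $\bl=\bj$ is allowed, then $\Cov[Y,e^{iW}]=o(\delta^2)$.
\end{lemma}

\begin{proof}
Fix $s,m\in\N$. Let $h=(k-s)^+$ and $\I=\{\bl,\bj\}$, and let $\J$ be the set of sites at distance at least $m$ from $\I$. Write $W=\Wo+\Wf+\Wn$, where $\Wo$ collects the terms with times at most $h$, and $\Wf$ collects the later terms with sites in $\J$.

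There are at most $2s(2m)^d$ terms in $\Wn$. Deleting them changes the covariance by at most $\|Y-\EE Y\|_2\|\Wn\|_2\le2s(2m)^d\delta^3$. For what remains, $V=e^{i(\Wo+\Wf)}$, we expand $Y-\EE_hY$ into martingale increments. Since $\Wo$ is $\H_h$ measurable,
\begin{equation}\label{eq:expand}
\Cov[Y,V]=\EE[(\EE_hY-\EE Y)V]+\sum_{l=h+1}^k\EE\Big[e^{i\Wo}\,\Cov_{l-1}\big[\EE_lY,\EE_le^{i\Wf}\big]\Big].
\end{equation}
By \eqref{eq:time}, the first expectation has modulus at most $b(s)\delta^2$. In case (ii) the sum vanishes, because $\Wf=0$. In the other cases, ($\A$2) shows that $\EE_lY$ is $\H_{0,l,C(\I)}$ measurable. Likewise $\EE_le^{i\Wf}$ is $\H_{0,l,C(\J)}$ measurable: take the factors with times at most $l$ out of the expectation, and apply ($\A$2) to the product of the others. By \eqref{eq:space}, each summand has modulus at most $a(m)\delta^2$. Altogether,
\begin{equation}\label{eq:three}
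|\Cov[Y,e^{iW}]|\le\delta^2\big\{b(s)+s\,a(m)+2s(2m)^d\delta\big\}.
\end{equation}
The braces become arbitrarily small if we choose first $s$ large, then $m$ large, and then $\delta$ small.
\end{proof}

\begin{lemma}\label{lem:linear}
If $X=X_k(\bl)$ is not one of the terms of $W$, then $\EE[XW]=O(\delta^2)$ and
\[
\EE[Xe^{iW}]=i\,\EE[XW]\,\EE[e^{iW}]+o(\delta^2).
\]
\end{lemma}

\begin{proof}
List the terms of $W$ at time $k$ as $U_1,\ldots,U_J$, so that their distances $m_1\le\dots\le m_J$ from $\bl$ increase. In case (ii) the list is empty. Put $W_j=W-U_1-\dots-U_j$. Since $W_J$ is $\H_{k-1}$ measurable, ($\A$1) gives $\EE[XW_J]=\EE[Xe^{iW_J}]=0$. By telescoping,
\[
\EE[Xe^{iW}]-i\,\EE[XW]\,\EE[e^{iW}]=\sum_{j=1}^J\rho_j,
\]
where
\[
\rho_j=\EE\big[X(e^{iU_j}-1)e^{iW_j}\big]-i\,\EE[XU_j]\,\EE[e^{iW}].
\]

We bound $\rho_j$ in two ways. First, by ($\A$1), $\EE[XU_j]=\EE\,\Cov_{k-1}[X,U_j]$ and
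\[
\EE\big[X(e^{iU_j}-1)e^{iW_j}\big]=\EE\Big[e^{iW_J}\,\Cov_{k-1}\big[X,(e^{iU_j}-1)e^{i(U_{j+1}+\dots+U_J)}\big]\Big].
\]
In both covariances the second argument has modulus at most $|U_j|$. It involves only terms at time $k$ and at distance at least $m_j$ from $\bl$. By \eqref{eq:space}, both expectations have modulus at most $a(m_j)\delta^2$. Hence $\EE[XW]=\sum_j\EE[XU_j]=O(\delta^2)$, and
\begin{equation}\label{eq:dominate}
|\rho_j|\le2a(m_j)\delta^2 .
\end{equation}
Second, $|(e^{iU_j}-1)e^{iW_j}-iU_je^{iW}|\le U_j^2+|U_j|\,|U_1+\dots+U_j|$, so that
\begin{equation}\label{eq:termwise}
|\rho_j|\le|\Cov[XU_j,e^{iW}]|+(j+1)\delta^3 .
\end{equation}

Fix $m\in\N$. The indices with $m_j\le m$ satisfy $j\le(2m+1)^d$. By \eqref{eq:termwise} and Lemma~\ref{lem:decouple}, they contribute $o(\delta^2)$ to $\sum_j|\rho_j|$. By \eqref{eq:dominate}, the others contribute at most $2\delta^2\sum_{\dd(0,\bj)>m}a(\dd(0,\bj))$. This tail of a convergent series is arbitrarily small for large $m$.
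\end{proof}

\subsection{Proof of Theorem~\ref{thm:clt}}

\begin{proof}
Order the $N$ terms by time, breaking ties arbitrarily. Let $S_j$ be the sum of the first $j$ terms, and put $\phi_j=\EE[e^{iS_j}]$ and $v_j=\EE[S_j^2]$. Both lemmas apply with $W=S_{j-1}$, $X=S_j-S_{j-1}$ and $Y=X^2$. In particular, $v_j-v_{j-1}=2\EE[XW]+\EE[X^2]=O(\delta^2)$. By Taylor's formula and the lemmas,
\begin{align*}
\phi_j&=\phi_{j-1}+i\,\EE[Xe^{iW}]-\tfrac12\EE[X^2e^{iW}]+O(\delta^3)\\
&=\big(1-\EE[XW]-\tfrac12\EE[X^2]\big)\phi_{j-1}+o(\delta^2)\\
&=e^{-(v_j-v_{j-1})/2}\phi_{j-1}+o(\delta^2).
\end{align*}
Multiply by $e^{(v_j-v_N)/2}$, which is at most $e^{c'N\delta^2}$ for a constant $c'$, and sum over $j$. The sum telescopes. Since $\phi_0=1$, $v_0=0$, $S_N=u^\T T_{K,n}$ and $v_N=u^\T\Sigma_{K,n}u$, we obtain
\begin{equation}\label{eq:final}
\big|\EE[e^{iu^\T T_{K,n}}]-e^{-u^\T\Sigma_{K,n}u/2}\big|\le N\delta^2e^{c'N\delta^2}\omega(\delta),
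\end{equation}
where $\omega$ is a non-random, non-decreasing function with $\omega(\delta)\to0$ as $\delta\to0$.

Compute the left side from a regular conditional distribution of $T_{K,n}$ given $\H_0$. Outside one null set, \eqref{eq:final} holds for all $(K,n)$ of the regime and all rational $u$ with $\delta\le1$. It then holds for every $u$ with $\delta\le1$, by approximation with rational vectors of no larger norm. We may therefore insert the $\H_0$ measurable vector $u=\Sigma_{K,n}^{-1/2}t$ whenever it satisfies $\delta\le1$. By ($\A$5), almost surely, this vector is eventually well defined and
\[
N\delta^2\le M^2\|t\|^2N/\lambda_{\min}(\Sigma_{K,n})
\]
stays bounded. Since $N\to\infty$, we have $\delta\to0$, and the right side of \eqref{eq:final} tends to zero. As $u^\T\Sigma_{K,n}u=\|t\|^2$, the theorem follows.
\end{proof}

\subsection{Two variants of case (iii)}

The proof is complete. The following remarks show that it also covers other ways of interpreting the original space-time conditions.

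\begin{remark}
In their Section~5.2.1, \cite{jpxw} let the localizing cubes widen with the time lag, and they apply \eqref{eq:aboth} with the small region at the later time. Suppose accordingly that, when $Y$ involves only the times $k,\ldots,k+s-1$, the cubes localizing $\EE_{k-1}Y$ in ($\A$2-3) have side $sR$. Suppose also that the second bound in ($\A$3-3) is replaced by
\[
\big(\EE\,\alpha_{r;K,\infty,2R^d}(m;m')\big)^{1-2/p}\le c(1+m)^\psi(1+m')^\eta .
\]
For $Y=X_k(\bl)X_k(\bj)$, the variable $\EE_{k-1}Y$ is still localized in two cubes of side $R$. Hence \eqref{eq:time} holds as before, and \eqref{eq:space} is unaffected. Only the summands with $l<k$ in \eqref{eq:expand} need attention. In these we may replace $\EE_lY$ by $\EE_{k-1}Y$ without changing the covariance, and \eqref{eq:dav} bounds each by $16c(1+(m-sR)^+)^\eta\delta^2$. For fixed $s$ the factor of $\delta^2$ tends to zero as $m\to\infty$. So Lemma~\ref{lem:decouple} and the theorem remain true, again with no restriction on $K$.
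\end{remark}

\begin{remark}
The original growth restriction implies $K=O(|\D_n|^{1/4})$, and under this assumption the second bound in ($\A$3-3) can be dropped. Indeed, the last step of the proof then has $\delta=O(K^{-5/2})$ almost surely, so it is enough to have the lemmas for $K\le\delta^{-3/7}$. In \eqref{eq:three}, take $s=\lceil\delta^{-3/7}\rceil$ and $m=\lceil s^{1/d}\rceil$. Then $h=0$, so the contribution $b(s)$ is absent. The other two contributions are $O(s^{1+\eta/d})$ and $O(\delta^{1/7})$, and both tend to zero.
\end{remark}

\begin{thebibliography}{}

\bibitem[Biscio and Waagepetersen, 2019]{biscio}
Biscio, C. A.~N. and Waagepetersen, R. (2019).
\newblock A general central limit theorem and a subsampling variance estimator for $\alpha$-mixing point processes.
\newblock {\em Scand. J. Stat.}, 46(4):1168--1190.

\bibitem[Bolthausen, 1982]{bolthausen}
Bolthausen, E. (1982).
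\newblock On the central limit theorem for stationary mixing random fields.
\newblock {\em Ann. Probab.}, 10(4):1047--1050.

\bibitem[Brown, 1971]{brown}
Brown, B.~M. (1971).
\newblock Martingale central limit theorems.
\newblock {\em Ann. Math. Stat.}, 42:59--66.

\bibitem[Comets and Jan{\v z}ura, 1998]{comets}
Comets, F. and Jan{\v z}ura, M. (1998).
\newblock A central limit theorem for conditionally centred random fields with an application to Markov fields.
\newblock {\em J. Appl. Probab.}, 35(3):608--621.

\bibitem[Davydov, 1968]{davydov}
Davydov, Y.~A. (1968).
\newblock Convergence of distributions generated by stationary stochastic processes.
\newblock {\em Theory Probab. Appl.}, 13(4):691--696.

\bibitem[Dedecker, 1998]{dedecker}
Dedecker, J. (1998).
\newblock A central limit theorem for stationary random fields.
\newblock {\em Probab. Theory Related Fields}, 110:397--426.

\bibitem[El~Machkouri, 2010]{elmachkouri}
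El~Machkouri, M. (2010).
\newblock Asymptotic normality of the Parzen--Rosenblatt density estimator for strongly mixing random fields.
\newblock arXiv:1008.1342.

\bibitem[Guyon, 1995]{guyon}
Guyon, X. (1995).
\newblock {\em Random Fields on a Network}.
\newblock Springer, New York.

\bibitem[Jalilian et~al., 2023]{jpxw}
Jalilian, A., Poinas, A., Xu, G., and Waagepetersen, R. (2023).
\newblock A central limit theorem for a sequence of conditionally centered random fields.
\newblock arXiv:2301.08942, revised version with supplementary material.

\bibitem[Jensen and K{\"u}nsch, 1994]{jensen}
Jensen, J.~L. and K{\"u}nsch, H.~R. (1994).
\newblock On asymptotic normality of pseudo likelihood estimates for pairwise interaction processes.
\newblock {\em Ann. Inst. Statist. Math.}, 46:475--486.

\bibitem[Neumann, 2013]{neumann}
Neumann, M.~H. (2013).
\newblock A central limit theorem for triangular arrays of weakly dependent random variables, with applications in statistics.
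\newblock {\em ESAIM Probab. Stat.}, 17:120--134.

\bibitem[Neumann and Paparoditis, 2008]{neupap}
Neumann, M.~H. and Paparoditis, E. (2008).
\newblock Goodness-of-fit tests for Markovian time series models: Central limit theory and bootstrap approximations.
\newblock {\em Bernoulli}, 14(1):14--46.

\bibitem[Prakasa~Rao, 2009]{rao}
Prakasa~Rao, B. L.~S. (2009).
\newblock Conditional independence, conditional mixing and conditional association.
\newblock {\em Ann. Inst. Statist. Math.}, 61:441--460.

\bibitem[Rio, 1997]{rio}
Rio, E. (1997).
\newblock About the Lindeberg method for strongly mixing sequences.
\newblock {\em ESAIM Probab. Stat.}, 1:35--61.

\bibitem[Yuan and Lei, 2013]{yuan}
Yuan, D. and Lei, L. (2013).
\newblock Some conditional results for conditionally strong mixing sequences of random variables.
\newblock {\em Sci. China Math.}, 56(4):845--859.

\end{thebibliography}

\end{document}
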